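\documentclass[10pt]{article}

\usepackage[a4paper,height=210mm,width=145mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\ry}{\mathrm{y}}
\newcommand{\rz}{\mathrm{z}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rc}{\mathrm{c}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
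\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Folding the sphere: a short construction of\\ two-dimensional $P(\Phi)$ Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duch, Dybalski and Jahandideh proved by stochastic quantization that the $P(\Phi)_2$ measures on spheres of growing radius accumulate at measures on the plane which are Euclidean invariant, reflection positive and have tails of order $\exp(-c\,r^n)$, where $n=\deg P$. We give a short proof of their theorem that involves neither stochastic PDEs nor weighted function spaces. The measure on a sphere is reflection positive across every great circle, and by repeatedly folding one hemisphere onto the other the sphere can be shrunk to a point. This reduces the required uniform estimate to the case of constant test functions, where it follows from Jensen's inequality and Nelson's argument.
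\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains a new proof of the main theorem of Duch, Dybalski and Jahandideh~\cite{DDJ}. The theorem constructs the $P(\Phi)_2$ model on the plane, for any polynomial bounded from below and any positive coupling, as a limit of models on spheres, and establishes the Osterwalder-Schrader axioms~\cite{OS2} other than clustering. Spheres were chosen in~\cite{DDJ} because they have enough rotations to produce the whole Euclidean group in the limit. The hard part, a bound uniform in the radius, was obtained there from a stochastic PDE. Our observation is that spheres also have enough \emph{reflections} to produce this bound. Since reflection positivity is one of the assertions of the theorem and must be proved in any case, the uniform bound comes at little extra cost.

Let $P$ be a real polynomial of even degree $n\geq4$ with positive leading coefficient, and put $q:=n/(n-1)$. The coupling constant $\lambda>0$ of~\cite{DDJ} is absorbed into $P$. For $R\in\bN_+$ let $\bS_R\subset\bR^3$ be the sphere of radius $R$ centered at the origin, with area measure $\rd\rx$ and Laplace-Beltrami operator $\Delta_R$. Let $\nu_R$ be the centered Gaussian measure on $\sD'(\bS_R)$ with covariance $(1-\Delta_R)^{-1}$ and let
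\begin{equation}\label{eq:mu_R}
 \mu_R(\rd\phi):=\frac1{\cZ_R}\exp\Big(-\int_{\bS_R}:\!P(\phi(\rx))\!:\rd\rx\Big)\,\nu_R(\rd\phi),
\end{equation}
with Wick ordering relative to $\nu_R$. The constant term of $P$ cancels in~\eqref{eq:mu_R}, so we assume $P(0)=0$. The stereographic parametrization $\jmath_R:\bR^2\to\bS_R$ and its conformal factor are
\begin{equation}\label{eq:stereographic}
 \jmath_R(x):=\frac{R\,(4Rx_1,\,4Rx_2,\,|x|^2-4R^2)}{4R^2+|x|^2},
 \qquad
 w_R(x):=\Big(1+\frac{|x|^2}{4R^2}\Big)^{-2}.
\end{equation}
In these coordinates the metric is $w_R|\rd x|^2$ and the area measure is $w_R\,\rd x$. For $f\in\sS(\bR^2)$ define $f_R\in C^\infty(\bS_R)$ by $f_R\circ\jmath_R=f/w_R$. The pullback of $\phi\in\sD'(\bS_R)$ is $(\jmath_R^*\phi)(f):=\phi(f_R)$, and $\jmath_R^*\sharp\mu_R$ is the law of $\jmath_R^*\phi$ under $\mu_R$. By an accumulation point of these laws we mean the weak limit of a subsequence. Test functions are real throughout.

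\begin{thm}\label{thm:main}
Some subsequence of $(\jmath_R^*\sharp\mu_R)_{R\in\bN_+}$ converges weakly on $\sS'(\bR^2)$. Let $\mu$ be any accumulation point. Then $\mu$ is reflection positive and invariant under all isometries of $\bR^2$. There are $\delta,C\in(0,\infty)$, depending only on $P$, such that for all $f\in\sS(\bR^2)$
\begin{gather}
 \int\exp(\phi(f)^n)\,\mu(\rd\phi)\leq2
 \qquad\text{if}\qquad \|f\|_{L_1}+\|f\|_{L_q}\leq\delta,
 \label{eq:main_bound}
 \\
 \int\exp(\phi(f))\,\mu(\rd\phi)\leq\exp\big(C\,\|f\|_{L_1}+C\,\|f\|_{L_q}^q\big).
 \label{eq:main_laplace}
\end{gather}
\end{thm}

\begin{rem}
The norm in~\eqref{eq:main_bound} is bounded by a multiple of $\sup_x(1+|x|)^3|f(x)|$. Thus~\eqref{eq:main_bound} holds on a ball of a Schwartz semi-norm, and Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{DDJ}. The translation invariant form of the ball and the bound~\eqref{eq:main_laplace} are by-products. The latter is the regularity axiom in the form used by Glimm and Jaffe~\cite[Sec.~6.1]{GJ}. Like~\cite{DDJ}, we make no claim about clustering or uniqueness of $\mu$.
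\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Everything rests on the two inequalities
\begin{equation}\label{eq:two_steps}
 \log\int\re^{\phi(f)}\,\mu_R(\rd\phi)
 \;\leq\;\int_{\bS_R}\alpha_R(f(\rx))\,\rd\rx
 \;\leq\; C\int_{\bS_R}\big(|f(\rx)|+|f(\rx)|^q\big)\,\rd\rx,
\end{equation}
where $C$ is independent of $R$ and the \emph{pressure} $\alpha_R$ is defined by requiring equality in the first of them for constant $f$. The first inequality is Proposition~\ref{prop:folding} and the second is Proposition~\ref{prop:pressure}. From~\eqref{eq:two_steps} we deduce the bounds~\eqref{eq:main_bound}, \eqref{eq:main_laplace} in Proposition~\ref{prop:integrability}, the existence of a convergent subsequence in Proposition~\ref{prop:tightness}, and the invariance in Proposition~\ref{prop:invariance}. Reflection positivity of $\mu$ is Proposition~\ref{prop:rp_plane}.
\end{proof}

The proof in~\cite{DDJ}, which is worked out in greater detail in the thesis~\cite{Jah}, combines the Langevin dynamics, the Da Prato-Debussche decomposition, an energy estimate in weighted Bessel potential spaces, the tilted measures of Hairer and Steele~\cite{HS}, and two different ultraviolet cutoffs compared by means of spherical harmonics. None of these appears below, and no lemma of~\cite{DDJ} is used. Besides textbook analysis we need only the three facts about Gaussian variables stated in Lemma~\ref{lem:gauss}. We do take from~\cite{DDJ} the setting, the idea of approximating translations by rotations, and the removal of a thin equatorial strip in the proof of reflection positivity. The other ingredients have classical ancestors. In flat geometry, bounds like~\eqref{eq:two_steps} are known as multiple reflection or chessboard estimates, see Fr\"ohlich and Simon~\cite{FS} and~\cite[Ch.~10,~12]{GJ}. They are proved by reflecting a box until its images tile the space, which cannot be done with a small square on a sphere. We keep the device of reflecting a maximizer, found in Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS}, and replace the tiling by a sequence of folds. Frank and Lieb~\cite{FL} used positivity under a continuous family of reflections to identify optimizers of the Hardy-Littlewood-Sobolev inequality, and compositions of folds of a sphere were studied by Burchard, Chambers and Dranovski~\cite{BCD}. We do not know of an earlier statement of Proposition~\ref{prop:folding}. The bound on the pressure combines Nelson's argument~\cite{Nelson66} with the conditioning inequality of Guerra, Rosen and Simon~\cite{GRS}. In the latter we substitute independent copies of the free field for the Neumann fields, which spares us all boundary value problems. Reflection positivity of the free field on manifolds is well known~\cite{Dimock,JR}; its short proof is included.

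The paper is organized as follows. Sec.~\ref{sec:uv} constructs the Wick ordered interaction. Sec.~\ref{sec:pressure} bounds the pressure and shows along the way that $\mu_R$ is well defined. Reflection positivity is the subject of Sec.~\ref{sec:rp}, and the folding argument is given in Sec.~\ref{sec:folding}. The consequences of~\eqref{eq:two_steps} are drawn in Secs.~\ref{sec:integrability}--\ref{sec:invariance}. Appendix~\ref{sec:prelim} states the Gaussian facts and proves an estimate for the Green function. The letter $C$ stands for constants which may change from line to line and depend only on $P$, never on $R$ or the cutoff.

\section{Ultraviolet limit}\label{sec:uv}

In this section we define the exponent in~\eqref{eq:mu_R} with the help of a mollifier of small support. Distances on $\bS_R$ are always the Euclidean distances $|\rx-\ry|$ of $\bR^3$. The advantage is that, by Archimedes' formula, the cap $B(\rx,r):=\{\ry\in\bS_R\,|\,|\rx-\ry|<r\}$ has area
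\begin{equation}\label{eq:area}
 |B(\rx,r)|=\pi\,(r\wedge2R)^2,
\end{equation}
so radial integrals look exactly as in the plane. We write $G:=(1-\Delta_R)^{-1}$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L_2(\bS_R)$, $X$ for the field with law $\nu_R$, $\bE$ for the expectation and $\|\cdot\|_p$ for the $L_p(\nu_R)$ norm. Since $\|X(f)\|_2^2=\langle f,Gf\rangle\leq\langle f,f\rangle$, the random variable $X(f)$ is defined for all $f\in L_2(\bS_R)$.

\begin{dfn}
Fix a smooth $h\geq0$ on $[0,\infty)$ vanishing on $[1,\infty)$ with $\int_0^\infty h=1/\pi$. For $j\in\bN_+$ let $K_j$ be the operator with kernel $k_j(\rx,\ry):=4^jh(4^j|\rx-\ry|^2)$. By~\eqref{eq:area}, $K_j1=1$. We set $X_j:=K_jX\in C^\infty(\bS_R)$ and $c_j:=\bE X_j(\rx)^2$, which does not depend on $\rx$. For a real polynomial $Q(\tau)=\sum_{m=0}^nb_m\tau^m$ and a Borel set $A\subset\bS_R$ we put $|Q|:=\max_m|b_m|$ and
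\begin{equation}
 Q(\tau,c):=\exp\big(-\tfrac c2\partial_\tau^2\big)Q(\tau),
 \qquad
 Y_j(Q,A):=\int_AQ(X_j(\rx),c_j)\,\rd\rx .
\end{equation}
\end{dfn}

\begin{lem}\label{lem:uv}
For all $l\geq j\geq1$ we have $c_j\leq Cj$ and
\begin{equation}\label{eq:uv}
 \|Y_j(Q,A)\|_2\leq C\,|Q|\,|A|\,j^{n/2},
 \qquad
 \|Y_l(Q,A)-Y_j(Q,A)\|_2\leq C\,|Q|\,(\diam A)^{3/2}\,2^{-j/3}.
\end{equation}
In particular $Y_j(Q,A)$ has a limit $Y(Q,A)$ in $L_2(\nu_R)$.
\end{lem}

\begin{proof}
Let $g(|\rx-\ry|)$ be the kernel of $G$. For $i,i'\in\{j,j+1\}$ consider
\[
 G_{ii'}(\rx,\ry):=\bE X_i(\rx)X_{i'}(\ry)=\iint k_i(\rx,\rx')\,k_{i'}(\ry,\ry')\,g(|\rx'-\ry'|)\,\rd\rx'\rd\ry'.
\]
By Lemma~\ref{lem:green}, $0\leq g(r)\leq1+j+1_{\{r<2^{-j}\}}2^{-j}/r$. Since $k_{i'}\leq C4^j$, integration over $\ry'$ with~\eqref{eq:area} gives $0\leq G_{ii'}\leq Cj$. This proves the bound on $c_j$ and, by Lemma~\ref{lem:gauss}~(B), the first bound in~\eqref{eq:uv}.

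Next, any two of the four numbers $G_{ii'}(\rx,\ry)$ differ by at most $Cj\,2^{-j}/r$, where $r=|\rx-\ry|$. For $r<4\cdot2^{-j}$ this follows from $0\leq G_{ii'}\leq Cj$. For larger $r$ all four are averages of values of $g$ at points within $2\cdot2^{-j}$ of $r$, where $|g'|\leq1/(\pi r)$ by Lemma~\ref{lem:green}. Let $U(s):=\sum_mm!\,b_m^2s^m$, so that $|U'|\leq C|Q|^2j^{n-1}$ on the range of the kernels. Lemma~\ref{lem:gauss}~(B) yields
\begin{align*}
 \|Y_{j+1}(Q,A)-Y_j(Q,A)\|_2^2
 &=\iint_{A\times A}\big(U(G_{j+1,j+1})-U(G_{j+1,j})-U(G_{j,j+1})+U(G_{jj})\big)\\
 &\leq C|Q|^2j^n2^{-j}\iint_{A\times A}\frac{\rd\rx\,\rd\ry}{|\rx-\ry|}
 \leq C|Q|^2j^n2^{-j}(\diam A)^3 .
\end{align*}
Take square roots and sum.
\end{proof}

\begin{rem}\label{rem:wick}
The variable $Y:=Y(P,\bS_R)$ is the Wick ordered integral in~\eqref{eq:mu_R}, and the choice of cutoff is immaterial. Indeed, for smooth $f$ the weight $\mathcal E(f):=\exp(X(f)-\langle f,Gf\rangle/2)$ shifts the mean of $X$ to $Gf$. So Lemma~\ref{lem:gauss}~(A) gives $\bE\,Y_j(P,\bS_R)\,\mathcal E(f)=\int P(K_jGf)$, whence $\bE\,Y\mathcal E(f)=\int P(Gf)$. This identity determines $Y$, as the $\mathcal E(f)$ are total in $L_2(\nu_R)$. The limit taken in~\cite{DDJ}, with $(1-\Delta_R/N^2)^{-1}$ in place of $K_j$, satisfies it for the same reason. Note also that $Y$, like $Y_j(P,\bS_R)$ and $\nu_R$, is invariant under $O(3)$.
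\end{rem}

\section{Bound on the pressure}\label{sec:pressure}

The goal of this section is the second inequality in~\eqref{eq:two_steps}. We cut the sphere into cells of unit size, make the cells independent by adding noise, and estimate a single cell by Nelson's method.

\begin{prop}\label{prop:pressure}
The measure $\mu_R=\cZ_R^{-1}\re^{-Y}\nu_R$ is well defined and its density is in $L_2(\nu_R)$. For all $R\in\bN_+$ and $t\in\bR$,
\begin{equation}\label{eq:pressure}
 \alpha_R(t):=\frac1{4\pi R^2}\log\int\re^{t\phi(1)}\,\mu_R(\rd\phi)\leq C\,(|t|+|t|^q).
\end{equation}
\end{prop}

\begin{proof}
Let $Q(\tau):=P(\tau)-t\tau$. Since $K_j1=1$, we have $Y_j(Q,\bS_R)=Y_j(P,\bS_R)-tX(1)$. Apply Lemma~\ref{lem:decoupling} below to $Q$, and then Lemma~\ref{lem:cell} to each of the at most $16R^2$ factors, with $P(13\,\cdot)$ and $13t$ in place of $P$ and $t$. Letting $j\to\infty$, we get from Fatou's lemma
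\[
 \bE\exp(-Y+tX(1))\leq\exp\big(CR^2(1+|t|^q)\big).
\]
The same bound for $2P$ and $t=0$ shows that $\re^{-Y}\in L_2(\nu_R)$. By Jensen's inequality $\cZ_R=\bE\re^{-Y}\geq\re^{-\bE Y}=1$. Hence $\alpha_R(t)\leq C(1+|t|^q)$, which proves~\eqref{eq:pressure} for $|t|\geq1$. The case $|t|<1$ follows because $\alpha_R$ is convex and $\alpha_R(0)=0$.
\end{proof}

\begin{lem}\label{lem:decoupling}
There is a partition of $\bS_R$ into at most $16R^2$ Borel sets $A_a$ of diameter at most $2$ such that, for all $j\in\bN_+$ and all polynomials $Q$ of degree $n$ with positive leading coefficient,
\begin{equation}
 \bE\exp(-Y_j(Q,\bS_R))\leq\prod_a\bE\exp\big(-Y_j(Q(\kappa\,\cdot),A_a)\big),
 \qquad\kappa:=13.
\end{equation}
\end{lem}

\begin{proof}
Take a maximal family of points $\rz_a\in\bS_R$ at mutual distances at least $1$. The caps $B(\rz_a,1)$ cover $\bS_R$, so there is a partition with $A_a\subset B(\rz_a,1)$. The caps $B(\rz_a,1/2)$ are disjoint. By~\eqref{eq:area} there are at most $16R^2$ of them, and no point lies in more than $49$ of the caps $B(\rz_a,3)$. Let $\chi_a(\rx):=\min\{1,(3-|\rx-\rz_a|)_+\}$ and $\|u\|_{H^1}^2:=\int(u^2+|\nabla u|^2)$. As $0\leq\chi_a\leq1$ and $|\nabla\chi_a|\leq1$,
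\[
 \sum_a\|\chi_au\|_{H^1}^2\leq3\sum_a\int_{B(\rz_a,3)}(u^2+|\nabla u|^2)\leq\kappa^2\|u\|_{H^1}^2 .
\]
Given $f\in L_2(\bS_R)$, put $f_a:=K_j(1_{A_a}f)$ and $u:=GK_jf$. Then $\chi_af_a=f_a$, and so
\[
 \|u\|_{H^1}^2=\sum_a\langle f_a,\chi_au\rangle
 \leq\sum_a\langle f_a,Gf_a\rangle^{1/2}\|\chi_au\|_{H^1}
 \leq\kappa\,\Big(\sum_a\langle f_a,Gf_a\rangle\Big)^{1/2}\|u\|_{H^1}.
\]
Let $\tilde X:=\kappa\sum_a1_{A_a}X_j^{(a)}$, where the $X_j^{(a)}$ are independent copies of $X_j$. The last estimate says that
\[
 \bE\langle X_j,f\rangle^2=\|u\|_{H^1}^2\leq\kappa^2\sum_a\langle f_a,Gf_a\rangle=\bE\langle\tilde X,f\rangle^2 .
\]
Thus the covariance of the $L_2(\bS_R)$-valued Gaussian variable $\tilde X$ exceeds that of $X_j$ by a positive trace class operator. Consequently $\tilde X$ has the law of $X_j+\eta$, where $\eta$ is an $L_2(\bS_R)$-valued centered Gaussian variable independent of $X$. For almost every $\rx$ the Gaussian variable $\eta(\rx)$ has variance $\kappa^2c_j-c_j$. Since $Q(\cdot,c)$ is bounded below, Lemma~\ref{lem:gauss}~(A) and Tonelli's theorem give
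\[
 Y_j(Q,\bS_R)=\bE\Big[\int_{\bS_R}Q(X_j(\rx)+\eta(\rx),\kappa^2c_j)\,\rd\rx\;\Big|\;X\Big].
\]
By Jensen's inequality and the independence of the copies,
\[
 \bE\,\re^{-Y_j(Q,\bS_R)}
 \leq\bE\exp\Big(-\int_{\bS_R}Q(\tilde X,\kappa^2c_j)\Big)
 =\prod_a\bE\exp\Big(-\int_{A_a}Q(\kappa X_j,\kappa^2c_j)\Big).
\]
Finally, $Q(\kappa\tau,\kappa^2c)=\tilde Q(\tau,c)$ for $\tilde Q=Q(\kappa\,\cdot)$.
\end{proof}

\begin{lem}\label{lem:cell}
Let $Q(\tau)=P(\tau)-t\tau$ and $\diam A\leq2$. Then $\bE\exp(-Y_l(Q,A))\leq\exp(C(1+|t|^q))$ for all $l\in\bN_+$ and $t\in\bR$.
\end{lem}

\begin{proof}
Write $T:=1+|t|^q$ and $W_j:=Y_j(Q,A)$. Young's inequality gives $Q(\tau,c)\geq-C(c^{n/2}+T)$ for $c\geq0$. As $c_j\leq Cj$, there is a constant $C_1$ with $-W_j\leq C_1(j^{n/2}+T)$ for all $j$. Let $V:=-W_l-(C_1+1)T$. The event $\{V>C_1j^{n/2}\}$ is empty if $j\geq l$, and it forces $|W_l-W_j|>T$ if $j<l$. Since $|Q|\leq CT$, Markov's inequality, Lemma~\ref{lem:gauss}~(C) and~\eqref{eq:uv} show that for all $j$ and all $p\geq2$
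\[
 \bP(V>C_1j^{n/2})\leq\big(C\,p^{n/2}\,2^{-j/3}\big)^p .
\]
For $p=j^n$ the right-hand side is at most $\exp(-j^n)$ once $j\geq j_0$, where $j_0\geq2$ depends only on $P$. Therefore
\[
 \bE\,\re^V\leq\exp(C_1j_0^{n/2})+\sum_{j\geq j_0}\exp\big(C_1(j+1)^{n/2}-j^n\big)\leq C.
 \qedhere
\]
\end{proof}

\section{Reflection positivity}\label{sec:rp}

We show that $\mu_R$ is reflection positive across every great circle. One circle suffices for the corresponding property of $\mu$, but all of them will be needed in Sec.~\ref{sec:folding}.

\begin{dfn}
For a unit vector $e\in\bR^3$ let $\bS^\pm_e:=\{\rx\in\bS_R\,|\,\pm\rx\cdot e>0\}$ and $\Theta_e\rx:=\rx-2(\rx\cdot e)e$. The reflection $\Theta_e$ acts by composition on functions, by duality on distributions, and on functionals by $(\Theta_eF)(\phi):=F(\Theta_e\phi)$. We denote by $\cF_e$ the $\sigma$-algebra generated by the $\nu_R$-null sets and the variables $\phi(f)$ with $f\in C_\rc^\infty(\bS_e^+)$. On the plane, $\Theta$ denotes the reflection $(x_1,x_2)\mapsto(-x_1,x_2)$, acting in the same way.
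\end{dfn}

\begin{prop}\label{prop:rp_sphere}
If $F\in L_2(\mu_R)$ is $\cF_e$-measurable, then $\int\overline{\Theta_eF}\,F\,\rd\mu_R\geq0$.
\end{prop}

\begin{proof}
We begin with $\nu_R$. Let $f\in C_\rc^\infty(\bS_e^+)$, $u:=Gf$ and $v:=\Theta_eu=G\Theta_ef$. Then $(1-\Delta_R)u=0$ on $\bS_e^-$. On the boundary of $\bS_e^-$ we have $v=u$, and the outward normal derivatives satisfy $\partial v=-\partial u$. Green's identities give
\[
 \langle\Theta_ef,Gf\rangle
 =\int_{\bS_e^-}(v\,\Delta_Ru-u\,\Delta_Rv)
 =2\int_{\partial\bS_e^-}u\,\partial u
 =2\int_{\bS_e^-}(u^2+|\nabla u|^2)\geq0 .
\]
By the Schur product theorem, the kernel
\[
 (f,f')\mapsto\bE\,\re^{-\ri X(\Theta_ef)}\re^{\ri X(f')}
 =\re^{-\langle f,Gf\rangle/2}\;\re^{\langle\Theta_ef,Gf'\rangle}\;\re^{-\langle f',Gf'\rangle/2}
\]
is positive semidefinite on $C_\rc^\infty(\bS_e^+)$. The variables $\re^{\ri X(f)}$ are total in $L_2(\cF_e,\nu_R)$, so $\bE\,\overline{\Theta_eH}\,H\geq0$ for all $H$ in this space.

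Now let $Y^+:=Y(P,\bS_e^+)$, so that $Y=Y^++\Theta_eY^+$. The variable $Y_j(P,\{\rx\cdot e>2^{-j}\})$ is $\cF_e$-measurable. It differs from $Y_j(P,\bS_e^+)$ by the contribution of a strip of area $2\pi R\,2^{-j}$, which tends to zero in $L_2(\nu_R)$ by the first bound in~\eqref{eq:uv}. Hence $Y^+$ is $\cF_e$-measurable. Take $H=F\,\re^{-Y^+}1_{\{|F|+|Y^+|\leq k\}}$ and let $k\to\infty$. The integrands $\overline{\Theta_eH}\,H$ are dominated by $|\Theta_eF|\,|F|\,\re^{-Y}\in L_1(\nu_R)$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:rp_plane}
Let $\mu$ be an accumulation point of $(\jmath_R^*\sharp\mu_R)_{R\in\bN_+}$ and let $F$ be a bounded continuous function of finitely many variables $\phi(f)$ with $f\in C_\rc^\infty(\{x_1>0\})$. Then $\int\overline{\Theta F}\,F\,\rd\mu\geq0$.
\end{prop}

\begin{proof}
For $e=(1,0,0)$ the functional $F\circ\jmath_R^*$ is $\cF_e$-measurable, and $\jmath_R^*\Theta_e=\Theta\jmath_R^*$ by~\eqref{eq:stereographic}. So the inequality holds for each $\jmath_R^*\sharp\mu_R$, and it is preserved by weak limits.
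\end{proof}

\section{A priori bound}\label{sec:folding}

This section contains the main step, the first inequality in~\eqref{eq:two_steps}. We maximize the difference of its two sides. Reflection positivity shows that a folded maximizer is again a maximizer, and suitable folds make it constant.

\begin{dfn}
For a unit vector $e\in\bR^3$, the \emph{fold} $\pi_e:\bS_R\to\bS_R$ is the map equal to $\Theta_e$ on $\bS_e^-$ and to the identity elsewhere. It replaces the component $\rx\cdot e$ of $\rx$ by its absolute value and is therefore $1$-Lipschitz.
\end{dfn}

\begin{prop}\label{prop:folding}
For all $R\in\bN_+$ and all Lipschitz $f:\bS_R\to\bR$,
\begin{equation}
 \Lambda(f):=\log\int\re^{\phi(f)}\,\mu_R(\rd\phi)\leq\int_{\bS_R}\alpha_R(f(\rx))\,\rd\rx .
\end{equation}
\end{prop}

\begin{proof}
The map $f\mapsto\re^{X(f)}$ is continuous from $L_2(\bS_R)$ to $L_2(\nu_R)$, and $\mu_R$ has a density in $L_2(\nu_R)$. Hence $\Lambda$ is finite and continuous on $L_2(\bS_R)$, and
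\[
 D(f):=\Lambda(f)-\int_{\bS_R}\alpha_R(f(\rx))\,\rd\rx
\]
is continuous on $C(\bS_R)$. By the definition of $\alpha_R$, the functional $D$ vanishes on constants.

For $f\in C(\bS_R)$ and a unit vector $e$ let $u:=1_{\bS_e^+}f$ and $v:=1_{\bS_e^+}\Theta_ef$. Almost everywhere,
\[
 f=u+\Theta_ev,\qquad f\circ\pi_e=u+\Theta_eu,\qquad f\circ\pi_{-e}=v+\Theta_ev .
\]
The variables $\re^{\phi(u)},\re^{\phi(v)}\in L_2(\mu_R)$ are $\cF_e$-measurable, since $u$ and $v$ are $L_2$ limits of elements of $C_\rc^\infty(\bS_e^+)$. The Cauchy-Schwarz inequality for the positive form of Proposition~\ref{prop:rp_sphere} thus gives $2\Lambda(f)\leq\Lambda(f\circ\pi_e)+\Lambda(f\circ\pi_{-e})$. On the other hand, $\int_{\bS_R}\alpha_R(f\circ\pi_{\pm e})=2\int_{\bS_e^\pm}\alpha_R(f)$. Consequently,
\begin{equation}\label{eq:submean}
 2D(f)\leq D(f\circ\pi_e)+D(f\circ\pi_{-e}).
\end{equation}

Fix $L<\infty$ and let $\cK$ be the set of $L$-Lipschitz functions $\bS_R\to[-L,L]$. By the Arzel\`a-Ascoli theorem $D$ attains its maximum over $\cK$ at some $f_*$. Since $\cK$ is stable under $f\mapsto f\circ\pi_e$, the inequality~\eqref{eq:submean} shows that the set of maximizers is stable as well. So $f_*\circ\sigma$ is a maximizer for every finite composition $\sigma$ of folds. By Lemma~\ref{lem:collapse} these functions approximate a constant uniformly. Hence $\max_\cK D=0$. As $L$ was arbitrary, the proof is complete.
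\end{proof}

\begin{lem}\label{lem:collapse}
For every $\ro\in\bS_R$ there are finite compositions of folds $\sigma_k$ that converge uniformly to the constant map $\ro$.
\end{lem}

\begin{proof}
For every $\ry\in\bS_R$ some fold maps both $\ro$ and $\ry$ to $\ro$: take $e=(\ro-\ry)/|\ro-\ry|$ if $\ry\neq\ro$, and $e=\ro/R$ otherwise. Let $(\ry_k)_{k\in\bN_+}$ be dense in $\bS_R$. Put $\sigma_0:=\mathrm{id}$ and $\sigma_k:=\pi\circ\sigma_{k-1}$, where the fold $\pi$ maps $\ro$ and $\sigma_{k-1}(\ry_k)$ to $\ro$. Then $\sigma_k$ is $1$-Lipschitz and sends $\ry_1,\ldots,\ry_k$ to $\ro$. Thus $|\sigma_k(\rx)-\ro|\leq\min_{l\leq k}|\rx-\ry_l|$, which tends to zero uniformly in $\rx$.
\end{proof}

\section{Integrability}\label{sec:integrability}

With~\eqref{eq:two_steps} established, the tail bound is an application of Markov's inequality. For a function on the sphere or on the plane we abbreviate $\|f\|:=\|f\|_{L_1}+\|f\|_{L_q}$.

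\begin{prop}\label{prop:integrability}
There is $\delta>0$, depending only on $P$, such that for all $R\in\bN_+$
\begin{equation}\label{eq:sphere_bound}
 \int\exp(\phi(f)^n)\,\mu_R(\rd\phi)\leq2
 \qquad\text{for all } f\in C^\infty(\bS_R)\text{ with }\|f\|\leq\delta .
\end{equation}
The bounds~\eqref{eq:main_bound} and~\eqref{eq:main_laplace} hold for every accumulation point $\mu$.
\end{prop}

\begin{proof}
Let $\|f\|\leq1$ and $s\geq0$. By~\eqref{eq:two_steps}, $\int\re^{\pm s\phi(f)}\rd\mu_R\leq\exp(C_0+C_0s^q)$ for a constant $C_0>0$. Markov's inequality with $s=(r/2C_0)^{n-1}$, for which $sr=2C_0s^q$, gives
\[
 \mu_R(|\phi(f)|>r)\leq2\exp\big(C_0-C_0(r/2C_0)^n\big),\qquad r\geq0.
\]
Hence $\int\exp(c\,\phi(f)^n)\,\rd\mu_R\leq C_2$ for some $c,C_2>0$ depending only on $P$. Choose $\beta\in(0,1]$ with $C_2^\beta\leq2$. By Jensen's inequality, \eqref{eq:sphere_bound} holds with $\delta=(\beta c)^{1/n}$.

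For $f\in\sS(\bR^2)$ a change of variables gives
\begin{equation}\label{eq:norms}
 \|f_R\|_{L_1(\bS_R)}=\|f\|_{L_1(\bR^2)},
 \qquad
 \|f_R\|_{L_q(\bS_R)}=\|w_R^{-1/n}f\|_{L_q(\bR^2)},
 \qquad
 1\leq w_R^{-1/n}\leq1+|x| .
\end{equation}
Since $w_R\to1$ pointwise, the norms of $f_R$ converge to those of $f$. The integral of a nonnegative continuous functional is lower semicontinuous under weak convergence. So~\eqref{eq:two_steps} implies~\eqref{eq:main_laplace}, and~\eqref{eq:sphere_bound} implies~\eqref{eq:main_bound} for $\|f\|<\delta$. The case $\|f\|=\delta$ follows by monotone convergence.
\end{proof}

\begin{rem}
By~\eqref{eq:sphere_bound}, $\int\phi(f)^n\,\rd\mu_R\leq1$ for $\|f\|\leq\delta$. By homogeneity and~\eqref{eq:norms}, for all $R\in\bN_+$ and $f\in\sS(\bR^2)$,
\begin{equation}\label{eq:first_moment}
 \int|\phi(f)|\,(\jmath_R^*\sharp\mu_R)(\rd\phi)\leq\|f_R\|/\delta\leq C\,\sup_x\,(1+|x|)^3|f(x)| .
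\end{equation}
This is the only estimate used in the next two sections.
\end{rem}

\section{Tightness}\label{sec:tightness}

\begin{prop}\label{prop:tightness}
The measures $\jmath_R^*\sharp\mu_R$, $R\in\bN_+$, are tight on a separable Hilbert space continuously embedded in $\sS'(\bR^2)$. In particular, a subsequence converges weakly on $\sS'(\bR^2)$.
\end{prop}

\begin{proof}
Let $(\psi_k)_{k\in\bN_+}$ be the Hermite functions on $\bR^2$, ordered by degree. Recall~\cite[Appendix to Sec.~V.3]{RS} that $f\mapsto(\int f\psi_k)_k$ is a topological isomorphism of $\sS(\bR^2)$ onto the space of rapidly decreasing sequences. Thus each Schwartz semi-norm of $\psi_k$ grows at most polynomially in $k$, and each of the Hilbert spaces $\mathcal H_b:=\{\phi\,|\,\sum_kk^{-2b}\phi(\psi_k)^2<\infty\}$ is continuously embedded in $\sS'(\bR^2)$. By~\eqref{eq:first_moment} there is $b$ such that $\int|\phi(\psi_k)|\,\rd(\jmath_R^*\sharp\mu_R)\leq Ck^b$ for all $k$ and $R$. The set
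\[
 \{\phi\,|\,|\phi(\psi_k)|\leq Mk^{b+2}\text{ for all }k\}
\]
is compact in $\mathcal H_{b+3}$. By Markov's inequality its complement has measure at most $\sum_kC/(Mk^2)$, which tends to zero as $M\to\infty$ uniformly in $R$. Prokhorov's theorem on $\mathcal H_{b+3}$ provides the subsequence.
\end{proof}

\section{Euclidean invariance}\label{sec:invariance}

As in~\cite{DDJ}, a translation of the plane is obtained as a limit of rotations of the spheres. Because~\eqref{eq:first_moment} involves no derivatives, uniform convergence of the transformed test functions is enough.

\begin{prop}\label{prop:invariance}
Every accumulation point $\mu$ of $(\jmath_R^*\sharp\mu_R)_{R\in\bN_+}$ is invariant under all isometries of $\bR^2$.
\end{prop}

\begin{proof}
The measure $\mu_R$ is $O(3)$-invariant by Remark~\ref{rem:wick}. The map $\jmath_R$ intertwines $O(2)$ with a subgroup of $O(3)$, and $w_R$ is radial. So all the measures $\jmath_R^*\sharp\mu_R$, and with them $\mu$, are $O(2)$-invariant.

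To treat translations, identify $\bR^2$ with $\bC$, fix $a\in\bC$ and set
\[
 M_R(z):=\frac{z+a}{1-\epsilon\bar az},\qquad\epsilon:=\frac1{4R^2}.
\]
The identity $|1-\epsilon\bar az|^2+\epsilon|z+a|^2=(1+\epsilon|a|^2)(1+\epsilon|z|^2)$ shows that $|M_R'|^2\,w_R\circ M_R=w_R$. Hence $O_R:=\jmath_R\circ M_R\circ\jmath_R^{-1}$ extends to an isometry of $\bS_R$. Let $f\in C_\rc^\infty(\bR^2)$ and $f^{(R)}:=|M_R'|^2\,f\circ M_R$. The inverse of $M_R$ is obtained by changing $a$ to $-a$. So for large $R$ the functions $f^{(R)}$ are smooth and supported in a fixed disc, and they converge uniformly to $f(\cdot+a)$. Moreover $(f^{(R)})_R=f_R\circ O_R$, so $\phi(f^{(R)})$ and $\phi(f)$ have the same law under $\jmath_R^*\sharp\mu_R$. By~\eqref{eq:first_moment},
\[
 \Big|\int\big(\re^{\ri\phi(f)}-\re^{\ri\phi(f(\cdot+a))}\big)\,\rd(\jmath_R^*\sharp\mu_R)\Big|
 \leq\int\big|\phi\big(f^{(R)}-f(\cdot+a)\big)\big|\,\rd(\jmath_R^*\sharp\mu_R)
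 \xrightarrow[R\to\infty]{}0 .
\]
Therefore the characteristic functional of $\mu$ is translation invariant on $C_\rc^\infty(\bR^2)$, and by continuity on $\sS(\bR^2)$. It determines $\mu$.
\end{proof}

\appendix

\section{Mathematical preliminaries}\label{sec:prelim}

\begin{lem}\label{lem:gauss}
Let $Q(\tau)=\sum_{m=0}^nb_m\tau^m$ and let $\xi,\xi'$ be centered jointly Gaussian variables with variances $c,c'$.
\begin{enumerate}
 \item[(A)] $\bE\,Q(\tau+\xi,s+c)=Q(\tau,s)$ for all $\tau,s\in\bR$.
 \item[(B)] $\bE\,Q(\xi,c)\,Q(\xi',c')=\sum_{m=0}^nm!\,b_m^2\,(\bE\xi\xi')^m$.
 \item[(C)] If $F$ is an $L_2$ limit of polynomials of degree at most $n$ in jointly Gaussian variables, then $\|F\|_p\leq(p-1)^{n/2}\|F\|_2$ for all $p\in[2,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item~(A) holds because averaging over $\xi$ acts on polynomials as $\exp(\frac c2\partial_\tau^2)$. Item~(B) is the orthogonality relation for Hermite polynomials and Item~(C) is Nelson's hypercontractive bound~\cite{Nelson73}. For both see~\cite[Ch.~3 and~5]{Janson}.
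\end{proof}

\begin{lem}\label{lem:green}
Let $R\geq1$. The kernel of $(1-\Delta_R)^{-1}$ has the form $g(|\rx-\ry|)$, and for $0<r<2R$
\begin{equation}
 0\leq-g'(r)\leq\frac1{2\pi r},
 \qquad
 0\leq g(r)\leq1+\log_+(1/r).
\end{equation}
\end{lem}

\begin{proof}
The kernel is rotation invariant, nonnegative by the maximum principle, and smooth off the diagonal. The function $u:=g(|\rx-\cdot\,|)$ has integral $1$ and satisfies $\Delta_Ru=u$ away from $\rx$. Let $\gamma:=1-r^2/4R^2$, which by~\eqref{eq:area} is the fraction of the area lying outside $B(\rx,r)$. The boundary of this cap has length $2\pi r\sqrt\gamma$, and on it the gradient of $|\rx-\cdot\,|$ has length $\sqrt\gamma$. By the divergence theorem,
\[
 -2\pi r\gamma\,g'(r)=\int_{\bS_R\setminus B(\rx,r)}u .
\]
The right-hand side is nonnegative, so $g$ is nonincreasing. This in turn shows that the right-hand side is at most $\gamma\int_{\bS_R}u=\gamma$, which proves the bound on $g'$. The bound on $g$ follows by integration, since $\pi g(1)\leq\int_{B(\rx,1)}u\leq1$.
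\end{proof}

\end{document}
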